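\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp uniqueness for fractional kinetic Fokker-Planck]
{The sharp uniqueness threshold for the fractional kinetic Fokker-Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which H\"older classes of friction potentials $\Psi$ make the
fractional kinetic Fokker-Planck equation of order $2s$ well posed. The splitting scheme
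of Duong and Lu yields a solution for every initial probability measure and every
non-negative $C^1$ potential with a one-sided growth bound. For $s<1/2$, uniqueness holds
throughout the class $C^{1,\beta}$ if and only if $\beta>1-2s$, or $\beta=1-2s$ and the
dimension is one. The main work concerns the endpoint, which was understood only for small
drifts. In dimension one we prove pathwise uniqueness for the associated stochastic
equation without any smallness. In each higher dimension we construct a critical potential
for which every initial datum has infinitely many solutions. The construction also
disproves uniqueness in law for the Cauchy process with a bounded measurable drift.
\end{abstract}

\keywords{Fractional kinetic Fokker-Planck equation, operator splitting, stable
processes, critical drift, non-uniqueness.}
\maketitle

\section{Introduction}

This paper is about existence and uniqueness for the fractional kinetic Fokker-Planck
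equation (FKFPE)
\begin{equation}\label{eq:pde}
\partial_t f+v\cdot\nabla_x f=\operatorname{div}_v(\nabla\Psi(v)f)-(-\Delta_v)^sf,
\qquad f|_{t=0}=f_0,
\end{equation}
where $(x,v)\in\R^{2d}$ and $s\in(0,1]$. Put $\alpha=2s$ and $b=-\nabla\Psi$, and let $L$
be the isotropic $\alpha$-stable process with generator $-(-\Delta)^s$. Then
\eqref{eq:pde} governs the law of $(X_t,V_t)$, where $X_t=X_0+\int_0^tV_r\,dr$ and
\begin{equation}\label{eq:sde}
V_t=V_0+\int_0^tb(V_r)\,dr+L_t.
\end{equation}

Duong and Lu \cite{DL}, extending a method of Bowles and Agueh \cite{BA}, approximated
\eqref{eq:pde} by alternating fractional diffusion with a variational transport step;
see \cite{ADR} for related schemes. Their main theorem provides a weak solution when
$0\le\Psi\in C^{1,1}\cap C^{2,1}$ and $f_0$ is a density in $L^p$, $p>1$, with finite second
moment and finite energy. Convergence is along a subsequence, and uniqueness is left open.

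The limits of any uniqueness theory are set by \eqref{eq:sde}. For bounded $b$, this
equation is known to be well posed in law in the following cases:
\begin{itemize}
\item[(K1)] $\alpha>1$ and $b$ is measurable (\cite{Ko,CW}, and Girsanov's theorem for
$\alpha=2$);
\item[(K2)] $\alpha=1$ and $b$ is continuous \cite{Ko,CMP};
\item[(K3)] $\alpha<1$ and $b\in C_b^\beta$ with $\beta>1-\alpha$ \cite{SX,Zhao}.
\end{itemize}
On the other side, Tanaka, Tsuchiya and Watanabe \cite[Theorem 3.2]{TTW} found, for $d=1$
and each $\beta\in(0,1-\alpha)$, a drift in $C_b^\beta$ for which uniqueness in law fails.
Analogous results for degenerate systems are in \cite{MM}. At the scale-invariant
endpoint $\beta=1-\alpha$, Zhao \cite{Zhao} and Song and Xie \cite{SX} proved uniqueness
when the drift is \emph{small} in $C^{1-\alpha}$; the latter also treat small $L^\infty$
drifts when $\alpha=1$. The case of large drifts is posed as an open problem in
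\cite[Section 2]{SX}, and we know of no later solution. The recent counterexamples of
Hess-Childs and Rowan \cite{HR} concern a different question, pathwise uniqueness for
Gaussian noise. We settle the endpoint, and the answer depends on the dimension.

\subsection{Main result}
The following hypothesis is implied by that of \cite{DL}.

\begin{assumption}\label{ass}
$\Psi\in C^1(\R^d)$, $\Psi\ge0$, and $v\cdot\nabla\Psi(v)\ge-C_0(1+|v|^2)$ for some
$C_0>0$.
\end{assumption}

Write $\Lc\varphi=v\cdot\nabla_x\varphi-\nabla\Psi\cdot\nabla_v\varphi-(-\Delta_v)^s\varphi$.

\begin{definition}\label{def}
A weak solution of \eqref{eq:pde} on $[0,T)$ is a narrowly continuous curve $(f_t)$ of
probability measures on $\R^{2d}$ such that, for all $t<T$ and
$\varphi\in C_c^\infty(\R^{2d})$,
\[
\int\varphi\,df_t=\int\varphi\,df_0+\int_0^t\!\int\Lc\varphi\,df_r\,dr.
\]
\end{definition}

\begin{theorem}\label{thm:main}
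Let $s\in(0,1]$, let $\Psi$ satisfy Assumption \ref{ass}, and let $f_0$ be any probability
measure. Let $f_h$ be the splitting approximation of Section \ref{sec:scheme}.
\begin{enumerate}
\item Every sequence $h\to0$ has a subsequence along which $f_h(t)\to f_t$ narrowly for
all $t\ge0$, where $(f_t)$ is a weak solution on $[0,\infty)$.
\item The weak solution is unique on every time interval, and the whole family $f_h$
converges to it, in each of these cases:
\begin{enumerate}
\item $s\ge1/2$;
\item $s<1/2$ and $\nabla\Psi\in C^\beta_{\rm loc}$ for some $\beta>1-2s$;
\item $s<1/2$, $d=1$ and $\Psi'\in C^{1-2s}_{\rm loc}$.
\end{enumerate}
\item This range is optimal. If $s<1/2$, $0<\beta\le1-2s$ and $(d,\beta)\ne(1,1-2s)$, then
uniqueness fails for some $f_0$ and some $\Psi$ satisfying Assumption \ref{ass} with
$\nabla\Psi\in C_b^\beta$.
\end{enumerate}
\end{theorem}

The theorem contains the result of \cite{DL} and answers the uniqueness question raised
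there; see Remark \ref{rem:DL}. Part (1) is a compactness argument, and cases (a) and (b)
are deduced from (K1)--(K3). The substance lies in the next two theorems.

\begin{theorem}\label{thm:one}
Let $d=1$, $\alpha\in(0,1)$ and $b\in C_b^{1-\alpha}(\R)$, of arbitrary norm. Then pathwise
uniqueness holds for \eqref{eq:sde}, from every starting point.
\end{theorem}

\begin{theorem}\label{thm:two}
Let $d\ge2$ and $s\in(0,1/2]$. There is a bounded Lipschitz potential $\Psi\ge0$, smooth
outside a closed null set and with $\nabla\Psi\in C_b^{1-2s}$ if $s<1/2$, that has the
following property. For every probability measure $f_0$ and every $T>0$, equation
\eqref{eq:pde} has infinitely many weak solutions on $[0,T)$ which are absolutely
continuous for a.e.\ $t$. Moreover, uniqueness in law fails for \eqref{eq:sde} with
$b=-\nabla\Psi$.
\end{theorem}

For $s=1/2$, absolute continuity makes the values of $\nabla\Psi$ on null sets irrelevant.

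To prove Theorem \ref{thm:one} we trap all solutions between those of two smooth
equations, a classical device in dimension one (cf.\ \cite{TTW}). The gap is governed by
the product of two resolvent densities with opposite drifts. The new observation is that
this product obeys an identity in which the drift has a favourable sign, whatever its
size. The identity involves Melnikov's three-point symmetrization \cite{Me}, whose
positivity for Riesz kernels of order less than one is due to Prat \cite{Pr}.

For Theorem \ref{thm:two} we build a hierarchy of ratchets, each of which is pushed
forward or backward by smaller copies of itself. The direction is thus inherited from
infinitely small scales. The idea that a cascade can remember how it was regularized comes
from the examples of Nadirashvili \cite{Na} and Safonov \cite{Sa} for second order elliptic
equations. The noise causes errors at the same rate on every scale, and we remove them with
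von Neumann's majority recursion \cite{vN}.

\subsection{Organization of the paper}
Sections \ref{sec:one} and \ref{sec:two}, which are independent, prove Theorems
\ref{thm:one} and \ref{thm:two}. Section \ref{sec:scheme} sets up the scheme for $C^1$
potentials. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Section
\ref{sec:ext} lists questions that remain.

\subsection{Notation}
We write $\Lambda=(-\Delta)^{\alpha/2}$, $\la x\ra=(1+|x|^2)^{1/2}$, and $[\cdot]_\beta$ for
the H\"older seminorm. We fix a smooth even function $\chi:\R\to[0,1]$, non-increasing on
$[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and put
$\chi_r=\chi(\cdot/r)$. Positive constants $c,C$ may change from line to line.

\section{The critical equation in dimension one}\label{sec:one}

In this section $\alpha\in(0,1)$, $\beta=1-\alpha$, and $x,y,z$ denote real velocities.
Recall that $\Lambda u(x)=c_\alpha\int(u(x)-u(y))|x-y|^{-1-\alpha}dy$. Set
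\[
k(x)=\frac{c_\alpha}{\alpha}\,\frac{\operatorname{sgn}x}{|x|^\alpha},\qquad A\rho=k*\rho.
\]
Since $k=\Lambda\mathbf 1_{(0,\infty)}$, we have $(A\rho)'=\Lambda\rho$ for finite measures
$\rho$, and $\Lambda u=Au'$ for bounded monotone $u$.

\subsection{A product estimate}

\begin{lemma}\label{lem:sym}
For bounded, compactly supported functions $\rho,w\ge0$,
\[
A\rho(0)\,Aw(0)-A(wA\rho+\rho Aw)(0)\ge
c\iint\frac{\rho(x)w(y)}{\max(|x|,|y|)^{2\alpha}}\,dx\,dy.
\]
\end{lemma}

\begin{proof}
The left side is the integral of $\rho(x)w(y)$ against
\[
k(0-x)k(0-y)+k(y-0)k(y-x)+k(x-0)k(x-y),
\]
which is symmetric in the three points $0,x,y$. We recall its lower bound from \cite{Pr}.
If $p\le q$ are the gaps between consecutive points, the expression equals
\[
\frac{c_\alpha^2}{\alpha^2}\,
\frac{p^\alpha+q^\alpha-(p+q)^\alpha}{p^\alpha q^\alpha(p+q)^\alpha}.
\]
By concavity, $(p+q)^\alpha-q^\alpha\le(2^\alpha-1)p^\alpha$. The expression is therefore at
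least $c(p+q)^{-2\alpha}$, and $p+q\le2\max(|x|,|y|)$.
\end{proof}

\begin{lemma}\label{lem:prod}
Let $K\ge1$, $0<\eps\le1/2$, and let $B\in C_b^\infty(\R)$ satisfy
\[
\|B\|_\infty\le K,\qquad[B]_\beta\le K,\qquad\|B'\|_\infty\le K\eps^{-\alpha}.
\]
Let $\rho_0,w_0\in C_c^\infty(\R)$ be probability densities. Suppose that $\rho,w$ are
non-negative measures of mass at most one which solve
\begin{equation}\label{eq:pair}
\rho+(B\rho)'+\Lambda\rho=\rho_0,\qquad w-(Bw)'+\Lambda w=w_0.
\end{equation}
Then $\rho,w\in H^m(\R)$ for all $m$, and
\[
\|\rho w\|_\infty\le C\eps^{\kappa-2\beta},
\]
where $C,\kappa>0$ depend only on $\alpha$, $K$, $\|\rho_0\|_\infty$ and $\|w_0\|_\infty$.
\end{lemma}

\begin{proof}
Smoothness follows by the usual bootstrap, starting from $\rho\in H^{-1}$. If
$\rho\in H^m$, test its equation with $P_\delta\rho$, where $P_\delta$ is the Fourier
multiplier $\la\xi\ra^{2m}e^{-\delta\xi^2}$. The drift term equals
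$\frac12\la[P_\delta\partial,B]\rho,\rho\ra$, and the commutator has order $2m$ uniformly in
$\delta\in(0,1)$. Letting $\delta\to0$ gives $\rho\in H^{m+\alpha/2}$. The same applies to
$w$.

By translation it is enough to bound $\rho(0)w(0)$. Define
\[
n_\rho(r)=r^{-\alpha}\int_{-r}^r\rho,\qquad
N_\rho(r)=r^{-\alpha}\int\frac{\rho(x)}{\la x/r\ra^{1+\alpha}}\,dx,
\]
and likewise $n_w,N_w$. All four are at most $r^{-\alpha}$. Put
$r_0=(|B(0)|/K)^{1/\beta}\le1$. In Steps 1--3 we fix $r>0$ with $r_0\le r\le1$, so that
$|B|\le2Kr^\beta$ on $[-r,r]$.

\emph{Step 1: tails.} Testing \eqref{eq:pair} with $\chi_{r/2}$ gives
\[
\int\rho\,\big(\chi_{r/2}-B\chi_{r/2}'+\Lambda\chi_{r/2}\big)\ge0.
\]
The bracket is at most $Cr^{-\alpha}$ on $[-r,r]$, and at most
$-cr^{-\alpha}\la x/r\ra^{-1-\alpha}$ elsewhere. Arguing in the same way for $w$, we get
\begin{equation}\label{eq:tails}
N_\rho(r)\le Cn_\rho(r),\qquad N_w(r)\le Cn_w(r).
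\end{equation}

\emph{Step 2: the identity.} Set $\tilde\rho=\chi_r\rho$, $\tilde w=\chi_rw$ and
\[
J_1=B\rho+A\tilde\rho,\qquad J_2=-Bw+A\tilde w.
\]
Because the drifts are opposite,
\[
\tilde wA\tilde\rho+\tilde\rho A\tilde w=\tilde wJ_1+\tilde\rho J_2,\qquad
(J_1-A\tilde\rho)(J_2-A\tilde w)=-B^2\rho w.
\]
Let $\mathcal M$ be the left side of Lemma \ref{lem:sym} for $\tilde\rho,\tilde w$. The two
relations give
\begin{equation}\label{eq:id}
\begin{aligned}
(B^2\rho w)(0)+\mathcal M=-J_1(0)J_2(0)&+\int k(y)\big(J_1(y)-J_1(0)\big)\tilde w(y)\,dy\\
&+\int k(x)\big(J_2(x)-J_2(0)\big)\tilde\rho(x)\,dx.
\end{aligned}
\end{equation}

\emph{Step 3: the right side of \eqref{eq:id} is at most $C(N_\rho N_w+r^\beta)$.} Since
$(B\rho+A\rho)'=\rho_0-\rho$,
\begin{equation}\label{eq:J}
J_1(y)-J_1(0)=\int_0^y(\rho_0-\rho)
+\int(1-\chi_r(x))\big(k(x-y)-k(x)\big)\rho(x)\,dx,
\end{equation}
and the same formula holds for $J_2,w_0,w$. For $|y|\le r/2$ it yields
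$|J_1(y)-J_1(0)|\le C(N_\rho+r)$. By the definition of $J_1$, the mean of $|J_1|$ over
$[-r/2,r/2]$ is at most $CN_\rho$. Hence
\[
|J_1(0)J_2(0)|\le C(N_\rho+r)(N_w+r)\le C(N_\rho N_w+r^\beta).
\]
Now insert \eqref{eq:J} and its analogue in the integrals in \eqref{eq:id}. As
$k(y)\int_0^y(\rho_0-\rho)\le C|y|^\beta$, the first terms contribute at most $Cr^\beta$.
The second terms contribute
\[
r^{-2\alpha}\iint\Big[\Gamma\Big(\frac xr,\frac yr\Big)
+\Gamma\Big(\frac yr,\frac xr\Big)\Big]\rho(x)w(y)\,dx\,dy,
\]
where $\Gamma(x,y)=(1-\chi(x))\chi(y)k(y)(k(x-y)-k(x))$. It remains to check that
\[
|\Gamma(x,y)+\Gamma(y,x)|\le C\la x\ra^{-1-\alpha}\la y\ra^{-1-\alpha}.
\]
Outside the symmetric set $\{1/2\le|x|,|y|\le4\}$, $\Gamma(x,y)$ vanishes unless $|x|\ge1$
and $|y|\le\min(2,|x|/2)$, in which case $|\Gamma(x,y)|\le C|y|^\beta|x|^{-1-\alpha}$. On
that set, the sum differs by a bounded function from
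\[
k(x-y)\big[(1-\chi(x))\chi(y)k(y)-(1-\chi(y))\chi(x)k(x)\big].
\]
This is bounded too, since the bracket is $O(|x-y|)$.

\emph{Step 4: decay.} Let
\[
W(r)=(B^2\rho w)(0)+\int_0^rn_\rho(t)n_w(t)\frac{dt}t+r^\beta.
\]
By Fubini's theorem and Lemma \ref{lem:sym}, the integral is at most $C\mathcal M$. Steps
1--3 therefore give
\[
W(r)\le C\big(n_\rho(r)n_w(r)+r^\beta\big)\le CrW'(r),\qquad r_0\le r\le1.
\]
In particular $W(1)\le C$, and integration gives $W(r)\le Cr^\kappa$ on this range, for some
$\kappa\in(0,\beta]$. If $r_0\ge\eps$, we conclude that
$\rho(0)w(0)\le Cr_0^{\kappa-2\beta}\le C\eps^{\kappa-2\beta}$.

\emph{Step 5: the case $r_0<\eps$.} For $t\in[\eps,2\eps]$ we have
$(n_\rho n_w)(t)\ge4^{-\alpha}(n_\rho n_w)(\eps)$. So \eqref{eq:tails} gives
$(N_\rho N_w)(\eps)\le CW(2\eps)\le C\eps^\kappa$. The lemma will follow from
\begin{equation}\label{eq:loc}
\rho(0)\le C\eps^{-\beta}\big(N_\rho(\eps)+\eps\big)
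\end{equation}
and the same bound for $w$. To prove \eqref{eq:loc}, assume $\rho(0)>0$ and put
$\hat\rho(z)=\rho(\eps z)$ and $\hat B(z)=\eps^{-\beta}B(\eps z)$. Then
\[
(\hat B\hat\rho)'+\Lambda\hat\rho\le C\eps^\alpha,\qquad
S:=\int\hat\rho\,\la z\ra^{-1-\alpha}dz=\eps^{-\beta}N_\rho(\eps),
\]
and $|\hat B|+|\hat B'|\le3K$ on $[-1,1]$. Let $z_0$ maximize
$(1-z^2)^{1/\alpha}\hat\rho(z)$ on $[-1,1]$, and set $D=1-z_0^2$, $P=\hat\rho(z_0)$.
Maximality gives $\hat\rho(z)\le P(1+C|z-z_0|/D)$ for $|z-z_0|\le D/4$. Thus
$|\hat\rho'(z_0)|\le CP/D$, and so $\Lambda\hat\rho(z_0)\le CP/D+C\eps^\alpha$. On the other
hand, splitting the singular integral at distance $t\le D/4$ from $z_0$,
\[
\Lambda\hat\rho(z_0)\ge-CP/D+cPt^{-\alpha}-Ct^{-1-\alpha}S.
\]
Take $t=c_1D^{1/\alpha}$, with $c_1$ so small that the terms $CP/D$ are absorbed. We obtain
$\hat\rho(0)\le D^{1/\alpha}P\le C(S+\eps^\alpha)$, which is \eqref{eq:loc}.
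\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}
Let $b_\eps$ be a mollification of $b$ at scale $\eps$, so that
$|b-b_\eps|\le\delta:=[b]_\beta\eps^\beta$. For $|\tau|\le\delta$, the drift $B=b_\eps+\tau$
satisfies the hypotheses of Lemma \ref{lem:prod} with $K$ independent of $\eps$ and $\tau$.
Let $V^{\tau,v}$ solve \eqref{eq:sde} with this drift, starting from $v$. The noise cancels
in differences of solutions. So comparison for ordinary differential equations shows that
$V^{\tau,v}$ is non-decreasing in $v$ and $\tau$, and that any solution $V$ of
\eqref{eq:sde} from $v$, driven by the same $L$, satisfies
\begin{equation}\label{eq:trap}
V^{-\delta,v}\le V\le V^{\delta,v}.
\end{equation}

Fix probability densities $\rho_0,w_0\in C_c^\infty$, put $\phi(v)=\int_{-\infty}^vw_0$, and
define
\[
u_\tau(v)=\E\int_0^\infty e^{-t}\phi(V^{\tau,v}_t)\,dt,\qquad
\rho_\tau=\int\!\!\int_0^\infty e^{-t}\operatorname{Law}(V_t^{\tau,v})\,dt\,\rho_0(v)\,dv.
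\]
The function $u_\tau$ is non-decreasing, takes values in $[0,1]$, and solves the resolvent
equation $u_\tau-Bu_\tau'+\Lambda u_\tau=\phi$ in distributions. Hence $\rho_\tau$ and
$w_\tau=u_\tau'$ solve \eqref{eq:pair}, and $u_\tau\in C_b^\infty$. Let
$H(\tau)=\int\rho_0u_\tau$. Testing the equation for $\rho_\tau$ with $u_{\tau'}$ and with
$u_\tau$, and subtracting, we find
\[
H(\tau')-H(\tau)=(\tau'-\tau)\int\rho_\tau w_{\tau'}.
\]
As $\tau'\to\tau$, $u_{\tau'}\to u_\tau$ pointwise, so $w_{\tau'}\to w_\tau$ vaguely. Since
$\rho_\tau$ is continuous and vanishes at infinity, $H$ is differentiable, with
\[
H'(\tau)=\int\rho_\tau w_\tau
\le\|\rho_\tau w_\tau\|_\infty^{1/2}\int\sqrt{\rho_\tau w_\tau}\le C\eps^{\kappa/2-\beta}.
\]
Consequently
\begin{equation}\label{eq:gap}
0\le\int\rho_0\,(u_\delta-u_{-\delta})\le C\eps^{\kappa/2}.
\end{equation}

By Helly's theorem, along a sequence $\eps\to0$ the functions $u_{\pm\delta}$ converge
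pointwise to non-decreasing functions $u^\pm$. As $\rho_0$ is arbitrary, \eqref{eq:gap}
gives $u^+=u^-$ a.e. Their common derivative $w$ is a finite measure, and
\[
bw=u^+-\phi+Aw,\qquad w-(bw)'+\Lambda w=w_0.
\]
We claim that $w$ has no atoms. The first equation shows that $bw\in L^1_{\rm loc}$, so an
atom $a$ must be a zero of $b$. Test the second with $r^\alpha\chi_r(\cdot-a)$. The drift
term is bounded by $Cw(\{0<|x-a|\le2r\})$. Letting $r\to0$, we get
$\Lambda\chi(0)\,w(\{a\})=0$. Since $\Lambda\chi(0)>0$, the claim follows. Thus $u^\pm$ are
continuous and agree everywhere.

If $V,\widetilde V$ are two solutions from $v$ with the same noise, \eqref{eq:trap} now
gives
\[
\E\int_0^\infty e^{-t}|\phi(V_t)-\phi(\widetilde V_t)|\,dt\le u^+(v)-u^-(v)=0.
\]
Countably many such $\phi$ separate points, and the paths are right-continuous. Hence
$V=\widetilde V$ almost surely. \qed

\section{The critical equation in higher dimensions}\label{sec:two}

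Here $\alpha\in(0,1]$ and $d\ge2$. We denote the first two coordinates of $v$ by $y,z$, and
those of a process $V$ by $Y,Z$. The coordinate $y$ serves as a clock, and $z$ carries the
non-uniqueness. We work with a small noise $\nu L$ and rescale time at the end.

\subsection{Construction of the potential}
Fix $0\le g_0\in C_c^\infty((\frac1{18},\frac19))$ with integral one, and let
$g(y)=\sum_{j=0}^5(-1)^jg_0(y-j/6)$. Choose $\theta>0$ so small that
\[
\lambda:=\theta^\alpha\le\tfrac1{200},\qquad3G\theta\|g\|_\infty\le1,
\qquad\text{where }G:=4\log(2/\theta).
\]
Choose $\ell\in(0,1]$ with $G\ell^2\|g\|_{C^1}\le1/2$ and put $\ell_n=\ell\theta^n$. Note
that $\theta\le\lambda$. Set
\[
\delta=\frac\theta4,\qquad
\eta=\min\Big\{\frac\theta8,\ \frac\lambda{120},\ \frac1{24\|g'\|_\infty}\Big\}.
\]
Finally, choose $\nu>0$ so small that the events
\[
Q_n=\Big\{\sup_{t\le4\lambda^n}|\nu L_t|\le\eta\ell_n\Big\}
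\]
satisfy $\PP(Q_n^c)\le1/40$. By self-similarity this probability does not depend on $n$.

The \emph{block} of level $0$ is $[0,1]$. A block $I=[a,a+\lambda^n]$ of level $n$ has five
children of level $n+1$, namely $[a_j,a_j+\lambda^{n+1}]$ for $1\le j\le5$, where
$a_j=a+j\lambda^n/6$. Let $\mathcal C_n$ be the union of the blocks of level $n$. It has
measure $(5\lambda)^n$, so $\mathcal C=\bigcap_n\mathcal C_n$ is a compact null set. To $I$
we attach the function
\[
\phi_I(v)=\frac{G\ell_n^2}{\pi\lambda^n}\,g\Big(\frac{y-a}{\lambda^n}\Big)
\cos\frac{\pi z}{\ell_n}.
\]
It vanishes where $|y-a_j|\le\lambda^n/18$, $0\le j\le6$, and
$\lambda^n/18>10\lambda^{n+1}$. Hence the $\phi_I$ have disjoint supports, and on
$\{|y-a|\le10\lambda^n\}$ only those attached to $I$ and its descendants can be non-zero.
Take $\psi\in C_b^\infty(\R)$ with $\psi\ge1$ and $\psi'=-1$ on $[-10,10]$, and define
\[
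\Phi(v)=\psi(y)+\sum_I\phi_I(v).
\]
For $I$ of level $n$,
\[
|\phi_I|\le\tfrac12,\qquad|\partial_y\phi_I|\le\tfrac12,\qquad
|\nabla\phi_I|\le C\theta^{n(1-\alpha)},\qquad|D^2\phi_I|\le C\theta^{-n\alpha}.
\]
If $\alpha<1$, interpolation gives $[\nabla\phi_I]_{1-\alpha}\le C$. By disjointness of the
supports, $\Phi$ is positive, bounded and Lipschitz, with $\nabla\Phi\in C_b^{1-\alpha}$ if
$\alpha<1$. It is even in $z$ and smooth where $y\notin\mathcal C$.

We regularize $-\nabla\Phi$ by stopping at level $m$ and placing an upward push there:
\[
b_m=-\nabla\Big(\psi+\sum_{\operatorname{level}(I)<m}\phi_I\Big)
+e_2\sum_{\operatorname{level}(I)=m}\frac{G\ell_m}{\lambda^m}\,
g_0\Big(\frac{y-\min I}{\lambda^m}\Big).
\]
The fields $b_m\in C_b^\infty$ are uniformly bounded, and equal $-\nabla\Phi$ where
$y\notin\mathcal C_m$. Their first component lies in $[\frac12,\frac32]$ where $|y|\le10$.
We consider the strong Markov process
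\begin{equation}\label{eq:sdem}
dV_t=b_m(V_t)\,dt+\nu\,dL_t.
\end{equation}

\subsection{A priori estimates}
The first lemma says that the push at level $m$ is felt at all larger scales.

\begin{lemma}\label{lem:ratchet}
Let $I=[a,a+\lambda^n]$ be a block of level $n\le m$. If $V$ solves \eqref{eq:sdem} and
$Y_0\in[a,a+\lambda^n/60]$, then
\begin{equation}\label{eq:up}
\PP\big(Z_{4\lambda^n}\ge Z_0+\tfrac34\ell_n\big)\ge\tfrac9{10}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma=\inf\{t:Y_t\ge a+\lambda^n\}$. Let $p_n$ be the supremum of
\[
\PP(\sigma<\infty,\ Z_\sigma<Z_0+\ell_n)
\]
over the blocks of level $n$ and the starting points allowed in the lemma. We prove
$p_n\le1/20$ by downward induction on $n$. Put
\[
\bar Y=Y-\nu L^1,\qquad\zeta=(Z-\nu L^2)/\ell_n,
\]
where $L^1,L^2$ are the first two coordinates of $L$. Both are Lipschitz in time.

\emph{Step 1: the clock.} On $Q_n$ and up to time $4\lambda^n$, we have
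$|Y-\bar Y|\le\eta\lambda^n$, the slope of $\bar Y$ lies in $[\frac12,\frac32]$, and $Y$
stays in $[a-\lambda^n,a+7\lambda^n]$. The jumps of $Y$ are at most
$2\eta\lambda^n\le\lambda^{n+1}/60$, and
\begin{equation}\label{eq:clock}
Y_t\ge Y_{t'}+\tfrac12(t-t')-\tfrac1{60}\lambda^{n+1},\qquad t'\le t\le4\lambda^n.
\end{equation}
In particular $\sigma<4\lambda^n$. For $0\le j\le5$ let
$\gamma_j(t)=G\lambda^{-n}g_0((Y_t-a_j)/\lambda^n)$. Suppose that $\bar Y$ crosses
$[a_j+\lambda^n/18,a_j+\lambda^n/9]$ during a subinterval of $[0,4\lambda^n]$. Replacing $Y$
by $\bar Y$ and changing variables, we find that over this subinterval
\begin{equation}\label{eq:gamma}
\int\gamma_j\,dt\ge G\big(\tfrac23-4\eta\|g'\|_\infty\big)\ge G/2.
\end{equation}
If $n=m$, then $\dot\zeta=\gamma_0$ on $Q_n$, so
$Z_\sigma-Z_0\ge(G/2-\eta)\ell_n\ge\ell_n$. Thus $p_m\le1/40$.

\emph{Step 2: the children.} Let $n<m$. For $1\le j\le5$ define
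\[
\sigma_j=\inf\{t:Y_t\ge a_j\},\qquad\tau_j=\inf\{t:Y_t\ge a_j+\lambda^{n+1}\},
\]
and put $\tau_0=0$, $\sigma_6=\sigma$. We say that child $j$ \emph{fails} on the event
\[
E_j=\{\tau_j<\infty,\ Y_{\sigma_j}\le a_j+\lambda^{n+1}/60,\
Z_{\tau_j}<Z_{\sigma_j}+\ell_{n+1}\}.
\]
This event is determined by time $\tau_j\le\sigma_{j+1}$, and
$\PP(E_j\mid\mathcal F_{\sigma_j})\le p_{n+1}$ by the strong Markov property. So two or
more children fail with probability at most $10p_{n+1}^2$.

In the rest of this step and in Step 3 we work on $Q_n$. There the condition on
$Y_{\sigma_j}$ is automatic. If child $j$ does not fail, then
\begin{equation}\label{eq:good}
\zeta(\tau_j)\ge\zeta(\sigma_j)+\theta-2\eta\ge\zeta(\sigma_j)+2\delta.
\end{equation}
Whether or not it fails, \eqref{eq:clock} gives $\tau_j-\sigma_j\le3\lambda^{n+1}$. During
this time only levels larger than $n$ act, so
$|b_m\cdot e_2|\le G\|g\|_\infty\ell_{n+1}\lambda^{-n-1}$. Therefore
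\begin{equation}\label{eq:bad}
\zeta(\tau_j)\ge\zeta(\sigma_j)-3G\theta\|g\|_\infty\ge\zeta(\sigma_j)-1.
\end{equation}

\emph{Step 3: amplification.} We claim that, for $0\le j\le5$ and any integer
$i\equiv j\pmod2$,
\begin{equation}\label{eq:amp}
\zeta(\tau_j)\ge i+\delta\quad\Longrightarrow\quad\zeta(\sigma_{j+1})\ge i+1-\delta.
\end{equation}
For $j\ge1$, the terms belonging to child $j$ and its descendants vanish where
$y\ge a_j+\frac{17}{18}\lambda^{n+1}$. So, by \eqref{eq:clock}, only the $j$th bump of
$\phi_I$ acts on $Z$ during $[\tau_j,\sigma_{j+1})$; this also holds for $j=0$. Hence
$u=\zeta-i$ satisfies
\[
\dot u=\gamma_j(t)\sin\pi(u+e(t)),\qquad|e(t)|\le\eta\le\delta/2.
\]
We have $\dot u\ge0$ when $u\in[\delta/2,1-\delta/2]$, so $u$ cannot cross any level of
$[\delta,1-\delta]$ downwards. When $u\in[\delta,1-\delta]$ we have
$\dot u\ge\gamma_j\min(u,1-u)$. Estimate \eqref{eq:gamma} applies to
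$[\tau_j,\sigma_{j+1}]$, and
\[
\int_\delta^{1-\delta}\frac{du}{\min(u,1-u)}=2\log\frac1{2\delta}=\frac G2.
\]
This proves \eqref{eq:amp}.

\emph{Step 4: one failure is harmless.} On $Q_n$, let $i_j$ be the largest integer
congruent to $j$ modulo $2$ with $\zeta(\tau_j)\ge i_j+\delta$. Then
$i_0>\zeta(0)-2-\delta$. By \eqref{eq:good}--\eqref{eq:amp}, $i_j\ge i_{j-1}+1$ if child $j$
does not fail, and $i_j\ge i_{j-1}-1$ in any case. If at most one child fails, then
$i_5\ge i_0+3$, and a last use of \eqref{eq:amp} gives $\zeta(\sigma)\ge i_0+4-\delta$.
Therefore $Z_\sigma-Z_0\ge(2-2\delta-\eta)\ell_n\ge\ell_n$. We conclude that
\[
p_n\le\tfrac1{40}+10p_{n+1}^2\le\tfrac1{20},
\]
which closes the induction.

Finally, on $Q_n$ we have $Y_t\in[a+\frac{17}{18}\lambda^n,a+7\lambda^n]$ for
$\sigma\le t\le4\lambda^n$, and $b_m\cdot e_2=0$ there. So
$Z_{4\lambda^n}\ge Z_\sigma-2\eta\ell_n$, and the probability in \eqref{eq:up} is at least
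$1-\frac1{20}-\frac1{40}$.
\end{proof}

The next lemma is a Krylov-type estimate. The Fourier argument is of a standard kind; see
for instance \cite{Kur}.

\begin{lemma}\label{lem:occ}
There is a constant $C$, independent of $m$ and of the initial law, such that solutions of
\eqref{eq:sdem} satisfy
\[
\mu(U):=\E\int_0^\infty e^{-t}\mathbf 1_U(Y_t)\,dt\le C|U|^{1/2}
\quad\text{for all Borel sets }U\subset[-5,5].
\]
\end{lemma}

\begin{proof}
Let $\mu_0$ be the law of $Y_0$, and let $q(y)$ be the conditional mean of
$b_m(V_t)\cdot e_1$ given $Y_t=y$, under $e^{-t}dt\otimes\PP$. Then $q$ is uniformly bounded
and $|q-1|\le1/2$ on $[-10,10]$. It\^o's formula gives
$\mu+(q\mu)'+\nu^\alpha\Lambda\mu=\mu_0$ on $\R$. So $\tilde\mu=\chi_5\mu$ solves
\[
(1+\partial+\nu^\alpha\Lambda)\tilde\mu=F-((q-1)\tilde\mu)',\qquad
F=\chi_5\mu_0+\chi_5'q\mu+\nu^\alpha[\Lambda,\chi_5]\mu.
\]
The Fourier transform of $F$ is uniformly bounded, because
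$||\xi|^\alpha-|\xi'|^\alpha|\le|\xi-\xi'|^\alpha$. The symbol on the left has modulus at
least $\la\xi\ra$. Convolve with a non-negative mollifier and use
$|(q-1)\tilde\mu|\le\tilde\mu/2$. Plancherel's theorem gives
$\|\tilde\mu_\eps\|_2\le C+\frac12\|\tilde\mu_\eps\|_2$ for the mollified measure. Hence
$\|\tilde\mu\|_2\le2C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}
Fix an initial law for $(X_0,V_0)$ and let $V^m$ solve \eqref{eq:sdem}. The drift terms
$D_t^m=\int_0^tb_m(V_r^m)dr$ are uniformly Lipschitz. Along a subsequence,
$(X_0,V_0,D^m,L)$ therefore converges in law to some $(X_0,V_0,D,L)$, in which the future
increments of $L$ remain independent of the past. Put $V=V_0+D+\nu L$. The bound of Lemma
\ref{lem:occ} passes to the limit for open sets, hence for Borel sets. For $m\ge n$ we have
$b_m=b_n$ where $y\notin\mathcal C_n$. As $b_n$ is continuous, it follows that
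\[
\E\Big|D_t-\int_0^tb_n(V_r)\,dr\Big|\le Ce^t|\mathcal C_n|^{1/2}.
\]
Letting $n\to\infty$, we see that $Y$ spends zero time in $\mathcal C$ and that
$dV=-\nabla\Phi(V)dt+\nu\,dL$. Estimate \eqref{eq:up} also passes to the limit, since it
concerns a closed set.

Let $M=\nu^{-\alpha}$ and $\Psi=M\Phi$. Then $(V_{Mt})_{t\ge0}$, which we rename $V$, solves
\eqref{eq:sde} with $b=-\nabla\Psi$. By It\^o's formula, the laws $f_t$ of $(X_t,V_t)$ form
a weak solution of \eqref{eq:pde}.

These laws are absolutely continuous for a.e.\ $t$. Indeed, for a.e.\ $t$, almost surely
$Y_t\notin\mathcal C$ and $Y$ is continuous at $t$. There are then an $n$ and a rational
$r<t$ such that $Y$ avoids $\mathcal C_n$ during $[r,t]$. On each of these countably many
events, $(X_t,V_t)$ agrees with the solution of the kinetic system with drift $Mb_n$ started
from $(X_r,V_r)$ at time $r$. By Zhang's theorem \cite{Zh}, the system $dX=V\,dt$,
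$dV=B(V)dt+dL$ has transition densities whenever $B\in C_b^\infty$. So $f_t$ charges no null
set.

Now let $f_0$ and $T$ be given, and let $(f_t)$ be a solution constructed as above. Choose
a block $[a,a+\lambda^n]$ with $t_1:=4\lambda^n/M<T/2$, and set
\[
\Omega=\{(x,v):a\le y\le a+\lambda^n/60,\ |z|\le\ell_n/4\}.
\]
The variable $V_0+L_t$ has a positive density and $|V_t-V_0-L_t|\le Ct$. Hence
$f_{t_0}(\Omega)>0$ for some small $t_0\in(0,T/2)$. Let $\mu$ be the normalized restriction
of $f_{t_0}$ to $\Omega$. By \eqref{eq:up}, our construction gives a solution $f^+$ from
$\mu$ with $f^+_{t_1}(\{z>0\})\ge9/10$. Both the equation and $\Omega$ are invariant under
$(x_2,z)\mapsto(-x_2,-z)$. Reflecting $\mu$, solving, and reflecting back, we get a solution
$f^-$ from $\mu$ with $f^-_{t_1}(\{z<0\})\ge9/10$. Both come from solutions of
\eqref{eq:sde}, so uniqueness in law fails.

To finish, follow $(f_t)$ up to time $t_0$. Continue the part of $f_{t_0}$ outside $\Omega$
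by one fixed solution of the above kind, and the part inside $\Omega$ by
$f_{t_0}(\Omega)\,(pf^+_{t-t_0}+(1-p)f^-_{t-t_0})$ with $p\in[0,1]$. Different values of $p$
give weak solutions that differ at time $t_0+t_1<T$. \qed

\section{The splitting scheme for $C^1$ potentials}\label{sec:scheme}

From now on $s\in(0,1]$ and Assumption \ref{ass} holds.

\subsection{Definition of the scheme}
The transport step of \cite{DL} uses the minimal acceleration cost
\[
C_h(x,v;x',v')=|v'-v|^2+12\Big|\frac{x'-x}h-\frac{v'+v}2\Big|^2.
\]
Let $\mathcal W_h^2$ be the associated optimal transport cost. For each $(x,v)$, the
function $\frac1{2h}C_h(x,v;x',v')+\Psi(v')$ of $(x',v')$ attains its minimum. Every
minimizer satisfies
\begin{equation}\label{eq:step}
v'=v+hb(v'),\qquad x'=x+\tfrac h2(v+v').
\end{equation}
Choose any radii $R_h\in(0,\infty]$ with $R_h\to\infty$ as $h\to0$. Starting from
$f^0=f_0$, repeat the following two steps.
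\begin{itemize}
\item Let $\bar f^n$ be the convolution in $v$ of $f^{n-1}$ with the law of $L_h$
conditioned on $|L_h|\le R_h$.
\item Let $f^n$ be the image of $\bar f^n$ under any Markov kernel that sends each $(x,v)$
into its set of minimizers.
\end{itemize}
Such kernels exist by measurable selection. When $\int\Psi\,d\bar f^n<\infty$, the measures
$f^n$ obtained in this way are exactly the minimizers of
\[
f\mapsto\frac1{2h}\mathcal W_h(\bar f^n,f)^2+\int\Psi\,df
\]
among probability measures. Indeed, the second marginal is free, so the minimization can be
carried out point by point. We set $f_h(t)=f^{\lfloor t/h\rfloor}$.

The measure $f^n$ is the law at step $n$ of a Markov chain $(x_n,v_n)$. Since
$\PP(|L_h|>R)\le ChR^{-\alpha}$, removing the truncation changes the law of the chain up to
time $T$ by at most $CTR_h^{-\alpha}$ in total variation. We may therefore take
$R_h=\infty$. Then \eqref{eq:step} gives
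\begin{equation}\label{eq:chain}
v_n=v_0+h\sum_{j=1}^nb(v_j)+L_{nh},\qquad
x_n=x_0+h\sum_{j=1}^n\Big(v_j-\frac h2b(v_j)\Big).
\end{equation}

\subsection{An a priori estimate}

\begin{lemma}\label{lem:tight}
For each $T$, the variables $\max_{nh\le T}|v_n|$, $0<h\le1/(4C_0)$, form a tight family.
\end{lemma}

\begin{proof}
Multiplying the first equation in \eqref{eq:step} by $v'$ gives
$(1-2C_0h)\la v'\ra^2\le\la v\ra^2$. Fix $0<p<\min(1,\alpha)$. The function $\la v\ra^p$ is
globally $p$-H\"older and has bounded second derivatives. So $\Lambda\la v\ra^p$ is bounded
and $\E\la v+L_h\ra^p\le\la v\ra^p+Ch$. Hence, given $v_0$, the sequence
$e^{-Cnh}\la v_n\ra^p$ is a supermartingale for a suitable $C$. The maximal inequality
yields
\[
\PP\Big(\max_{nh\le T}|v_n|\ge r\Big)\le\E\min\big(1,e^{CT}\la v_0\ra^pr^{-p}\big),
\]
and the right side tends to zero as $r\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

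\subsection{Passing to the limit}
Let $D^h$ be the piecewise linear function with $D^h_{nh}=h\sum_{j=1}^nb(v_j)$. As $b$ is
locally bounded, Lemma \ref{lem:tight} shows that the Lipschitz constants of $D^h$ on each
$[0,T]$ are tight. Along a subsequence, $(x_0,v_0,D^h,L)$ converges in law to some
$(X_0,V_0,D,L)$. By Skorokhod's representation we may assume almost sure convergence.
Since $D^h_t$ does not depend on the noise after time $t+h$, the limit $L$ is a L\'evy
process for the joint filtration.

Put $V=V_0+D+L$. Almost surely $v_{\lfloor t/h\rfloor}\to V_t$, locally boundedly, at all
continuity points of $L$. Continuity of $b$ and dominated convergence in \eqref{eq:chain}
give $D_t=\int_0^tb(V_r)dr$ and $x_{\lfloor t/h\rfloor}\to X_t=X_0+\int_0^tV_rdr$. Each
fixed $t$ is almost surely a continuity point of $L$, so
$f_h(t)\to f_t:=\operatorname{Law}(X_t,V_t)$. By It\^o's formula $(f_t)$ is a weak solution.
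This proves (1), together with global weak existence for \eqref{eq:sde}.

\subsection{Uniqueness and optimality}
For $r\ge1$ let $\varphi_r=\chi((|x|^2+|v|^2)/r^2)$. Assumption \ref{ass} gives
\begin{equation}\label{eq:lyap}
\Lc\varphi_r\ge-C\mathbf 1_{\{|x|^2+|v|^2\ge r^2\}}-Cr^{-\alpha}.
\end{equation}

\begin{lemma}\label{lem:equiv}
Weak solutions of \eqref{eq:pde} are unique for every $f_0$ if and only if uniqueness in
law holds for \eqref{eq:sde} for every initial law.
\end{lemma}

\begin{proof}
Uniqueness of one-dimensional marginals for all initial laws implies uniqueness in law
\cite[Theorem 4.4.2]{EK}. This gives one direction.

For the converse we use \cite[Proposition 4.9.19]{EK}. It states that if an operator on
$C_0(\R^{2d})$ satisfies the positive maximum principle, has a dense algebra as its domain,
and has a well-posed martingale problem, then its forward equation has at most one
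probability solution for each initial law. The first two conditions hold for $\Lc$ on
$C_c^\infty$. Any solution of the martingale problem has a c\`adl\`ag modification in the
one-point compactification \cite[Section 4.3]{EK}. By \eqref{eq:lyap} and optional
stopping, it stays bounded on bounded time intervals. It is therefore a weak solution of
the stochastic system \cite{Ku}. As $X$ is determined by $X_0$ and $V$, uniqueness in law
for \eqref{eq:sde} makes the martingale problem well posed. Solutions on finite time
intervals are covered as well, because by (1) they can be continued from any intermediate
time.
\end{proof}

We also use localization \cite[Section 4.6]{EK}: if \eqref{eq:sde} is well posed in law
for each of the drifts $b^{(r)}(v)=\chi_r(|v|)b(v)$, $r\ge1$, then it is unique in law for
$b$.

In cases (a) and (b), the drifts $b^{(r)}$ fall under (K1)--(K3). In case (c) they fall
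under Theorem \ref{thm:one}; weak solutions exist for bounded continuous drifts, and
pathwise uniqueness implies uniqueness in law by the Yamada--Watanabe theorem. Lemma
\ref{lem:equiv} now gives uniqueness for \eqref{eq:pde}. Together with (1), it gives
convergence of the whole family $f_h$. This proves (2).

For $d\ge2$, part (3) follows from Theorem \ref{thm:two}. For $d=1$ and $\beta<1-2s$, take
the drift $b\in C_b^\beta$ of \cite{TTW} for which uniqueness in law fails. By localization
it fails for some $b^{(r)}$. This function has compact support, so it equals $-\Psi'$ for a
bounded $\Psi\ge0$. Lemma \ref{lem:equiv} completes the proof. \qed

\begin{remark}\label{rem:DL}
Suppose that $\nabla\Psi$ is Lipschitz, as in \cite{DL}. For small $h$, \eqref{eq:step}
defines a bi-Lipschitz map whose inverse has Jacobian $\det(I+hD^2\Psi)\le1+Ch$. The scheme
then preserves absolute continuity, and for $R_h=h^{-1/2}$ and the data of \cite{DL} its
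iterates are theirs. In the limit, $\|f_t\|_{L^p}\le e^{Ct}\|f_0\|_{L^p}$ for
$1<p\le\infty$, which recovers their theorem. Conversely, a non-negative distributional
solution of unit mass has a vaguely continuous representative, and by \eqref{eq:lyap} this
representative has mass one at every time. It thus satisfies Definition \ref{def}, and so
the solution of \cite{DL} is unique for every $s\in(0,1]$.
\end{remark}

\section{Possible extensions}\label{sec:ext}

\subsection{Selection by the scheme}
For the potential of Theorem \ref{thm:two} with $s<1/2$, all limit points of the scheme are
weak solutions. We have not determined whether there can be more than one. Nor do we claim
that the solutions of Theorem \ref{thm:two} lie in $L^p$ for some $p>1$.

\subsection{External force fields}
The proof of Theorem \ref{thm:one} uses that the velocity solves a closed, autonomous,
scalar equation. A force $-U'(x)$ destroys this structure. It would be interesting to know
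whether endpoint uniqueness in dimension one survives when $U$ is smooth.

\end{document}
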